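\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{define}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\def\F{{\mathbb{F}}}
\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\adim{\textsf{adim}}
\def\dfc{\textsf{def}}
\def\poly{\textsf{poly}}
\def\tr{\textsf{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A bound of optimal order for the quantitative multi-colored Motzkin-Rabin theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a finite set of points in $\R^d$ or $\C^d$, split into color classes $V_1,\ldots,V_n$, in which each point of each $V_i$ is joined to at least $\delta|V_i|$ others of its color by lines that also carry a different color. We prove that such a set has affine dimension less than $2n/\delta-1$. This settles a conjecture of Dvir and Tessier-Lavigne \cite{DTL15}, whose bound was exponential in $n$, and it is tight up to a constant factor for all $n$ and $\delta$. We also show that the constant $2$ cannot be lowered to $1$, the value suggested by Shannon's theorem: the best constant is at least $9/7$ over the reals and at least $4/3$ over the complex numbers.
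\end{abstract}

\section{Introduction}

Given a finite set of colored points, call a line {\em monochromatic} if it contains at least two of the points and only one color appears on it. By the Motzkin-Rabin (MR) theorem \cite{Cha70,BM90}, a set of red and blue points in real space with no monochromatic line is collinear. Shannon \cite{Sha74} generalized this to any number of colors. We write $\adim(V)$ for the dimension of the affine span of $V$.

\begin{thm}[Shannon]\label{thm-shannon}
If a finite set $V\subset\R^d$ is colored with $n$ colors and has no monochromatic line, then $\adim(V)\le n-1$.
\end{thm}

Dvir and Tessier-Lavigne \cite{DTL15} asked what survives when only a $\delta$ fraction of the same-colored pairs at each point are assumed to be collinear with a point of another color. The following definition is theirs, apart from the word `partner'.

\begin{define}[$(\delta,n)$-MR configuration]\label{def-MR}
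Let $V\subset\C^d$ be a finite set, partitioned into non-empty color classes $V_1,\ldots,V_n$. Two distinct points of $V_i$ are {\em partners} if the line through them meets $V\setminus V_i$. For $\delta>0$, we call $V$ a {\em $(\delta,n)$-MR configuration} if, for every $i$, every point of $V_i$ has at least $\delta|V_i|$ partners.
\end{define}

The definition forces $n\ge2$ and $\delta<1$, and it places no restriction on the relative sizes of the classes. For two colors, a dimension bound polynomial in $1/\delta$ goes back to \cite{BDWY13}. For general $n$ it was proved in \cite{DTL15} that
$$\adim(V)\le O\left(\frac1{\epsilon^2}\left(1+\frac1{\delta-\epsilon}\right)^n\right)\qquad\text{for all }0<\epsilon<\delta,$$
and it was conjectured there that the truth is $\poly(n/\delta)$. We know of no later improvement. Our main theorem proves the conjecture with a linear bound.

\begin{thm}[Main theorem]\label{thm-main}
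Every $(\delta,n)$-MR configuration $V=V_1\cup\ldots\cup V_n$ in $\R^d$ or $\C^d$ satisfies
$$\adim(V)+1\ \le\ \sum_{i=1}^n\frac{2|V_i|}{\delta|V_i|+2}\ <\ \frac{2n}{\delta}.$$
\end{thm}

For $\F\in\{\R,\C\}$, let $D_\F(\delta,n)$ be the largest value of $\adim(V)+1$ over all $(\delta,n)$-MR configurations in $\F^d$, with $d$ arbitrary. Theorem~\ref{thm-main} says that $D_\R\le D_\C<2n/\delta$. In view of Theorem~\ref{thm-shannon} one might expect the sharp bound to be $n/\delta$. The next theorem shows that this is the right order of magnitude, but that the bound $n/\delta$ itself fails for every $n\ge 2$ once $\delta$ is small.

\begin{thm}[Lower bounds]\label{thm-lower}
For all $n\ge2$ and $0<\delta<1$:
\begin{enumerate}
\item $D_\R(\delta,n)\ge n(\lceil1/\delta\rceil-1)\ge n/(2\delta)$.
\item $D_\R(\delta,n)\ge (n+\frac14)/\delta-n-1$.
\item If $7$ divides $n$, then $D_\R(\delta,n)\ge\frac97\cdot\frac n\delta-6n$.
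\item If $n$ is even, then $D_\C(\delta,n)\ge\frac43\cdot\frac n\delta-2n$.
\end{enumerate}
\end{thm}

Thus $D_\F(\delta,n)=\Theta(n/\delta)$ over the whole range of parameters. We do not determine the best constant. It lies in $[9/7,2]$ over $\R$ and in $[4/3,2]$ over $\C$.

Theorem~\ref{thm-main} follows from an inequality that does not mention colors. By a {\em line of $V$} we mean a set of at least two points obtained by intersecting $V$ with a line. Following Kroeker and Lund \cite{KL26}, define the {\em deficit} of $v\in V$ to be
$$\dfc(v)=\sum_{L\ni v}(|L|-2),$$
where $L$ runs over the lines of $V$ through $v$.

\begin{thm}[Deficit inequality]\label{thm-deficit}
Every non-empty finite set $V\subset\C^d$ satisfies
$$\adim(V)+1\ \le\ \sum_{v\in V}\frac{2}{\dfc(v)+2}.$$
\end{thm}

The closest earlier result is the degree bound of \cite{KL26}, which in this notation reads $\adim(V)+1\le 2|V|/(\min_v\dfc(v)+2)$. It is a sharp relative of the fractional Sylvester-Gallai theorems of \cite{BDWY13,DSW14}. It already yields Theorem~\ref{thm-main} when all the classes have the same size. In general it yields a bound of order $|V|/(\delta\min_i|V_i|)$, which is not controlled by $n$ and $\delta$. Theorem~\ref{thm-deficit} charges each point according to its own deficit, much as the Caro-Wei bound refines Tur\'an's theorem, and this makes the sizes of the classes irrelevant.

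Our proof uses no design matrices. It puts the points in isotropic position, following Barthe \cite{Bar98} and Forster \cite{For02}, and estimates the sum of squared inner products one line at a time. This estimate is due to de Borbon and Panov \cite{dBP26}, for weighted configurations that do not concentrate on any subspace. Kroeker and Lund \cite{KL26} handle concentration by first contracting one heavy subspace. We instead add a quadratic penalty to Barthe's potential and pass to a limit. The resulting position handles all levels of concentration at once and discards no points.

Section~\ref{sec-prelim} fixes notation and recalls one standard inequality. Theorems~\ref{thm-deficit} and~\ref{thm-main} are proved in Section~\ref{sec-proof}, along with some further consequences. The constructions for Theorem~\ref{thm-lower} are in Section~\ref{sec-lower}.

\section{Preliminaries}\label{sec-prelim}

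A real configuration has the same affine dimension and the same collinear triples when it is viewed in $\C^d$, so upper bounds need only be proved over $\C$.

We will work with vectors rather than points. Replacing each point $v$ by $(v,1)$ turns $V$ into a set of non-zero, pairwise non-proportional vectors. Their linear span has dimension $\adim(V)+1$, which we call the {\em rank} of $V$. Three points are collinear exactly when their vectors are linearly dependent. Conversely, any finite set of non-zero, pairwise non-proportional vectors over $\R$ or $\C$ can be rescaled to lie in an affine hyperplane that misses the origin. It then becomes a point configuration with the same rank and the same lines.

Vectors are columns and $y^*$ is the conjugate transpose of $y$. We write $A\preceq B$ if $B-A$ is positive semidefinite. Sums over pairs are always over ordered pairs. The following lemma is known as the frame potential inequality.

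\begin{lem}\label{lem-frame}
Let $y_1,\ldots,y_m\in\C^r$ and put $S=\sum_iy_iy_i^*$. Then
$$\tr(S)=\sum_i\|y_i\|^2\qquad\text{and}\qquad\tr(S^2)=\sum_{i,j}|\ip{y_i}{y_j}|^2.$$
If the $y_i$ lie in a subspace of dimension $k\ge1$, then $\tr(S^2)\ge\tr(S)^2/k$.
\end{lem}
\begin{proof}
The two identities follow by expanding the traces. For the inequality, apply Cauchy-Schwarz to the non-zero eigenvalues of $S$, of which there are at most $k$.
\end{proof}

\section{Proof of the main theorem}\label{sec-proof}

In the three lemmas below, $V$ is a finite set of non-zero, pairwise non-proportional vectors spanning $\C^r$. The first lemma finds an isotropic rescaling of $V$ in which the scaling factor of each vector is tied to its final length.

\begin{lem}\label{lem-scale}
For every $\lambda>0$ there are an invertible $r\times r$ matrix $T$ and real numbers $q_v$, $v\in V$, such that the vectors $x_v=\exp(-\lambda q_v)\,Tv$ satisfy
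$$\sum_{v\in V}x_vx_v^*=I\qquad\text{and}\qquad\|x_v\|^2=q_v\quad\text{for all }v\in V.$$
\end{lem}
\begin{proof}
For $t\in\R^V$ let $M(t)=\sum_v\exp(t_v)\,vv^*$. This matrix is positive definite because $V$ spans $\C^r$. Consider the smooth function
$$f(t)=\log\det M(t)+\frac{\|t\|^2}{4\lambda}.$$
Since $M(t)\succeq\exp(-\|t\|)M(0)$, we have
$$f(t)\ge\log\det M(0)-r\|t\|+\frac{\|t\|^2}{4\lambda}.$$
So $f$ tends to infinity with $\|t\|$, and it has a minimizer $t$. The partial derivatives vanish there, which gives
\begin{equation}\label{eq-critical}
\exp(t_v)\,v^*M(t)^{-1}v+\frac{t_v}{2\lambda}=0\qquad\text{for all }v\in V.
\end{equation}
Take $T=M(t)^{-1/2}$ and $q_v=-t_v/(2\lambda)$, so that $x_v=\exp(t_v/2)\,Tv$. Then $\sum_vx_vx_v^*=TM(t)T=I$, and (\ref{eq-critical}) says that $\|x_v\|^2=q_v$.
\end{proof}

We now let $\lambda$ tend to infinity. The configuration may degenerate in the limit, but each line can do so only in a very restricted way.

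\begin{lem}\label{lem-limit}
There are vectors $y_v\in\C^r$, $v\in V$, with $\sum_vy_vy_v^*=I$ and the following property. Writing $p_v=\|y_v\|^2$, every line $L$ of $V$ is of one of two types.
\begin{enumerate}
\item The numbers $p_v$, $v\in L$, are all equal, and the vectors $y_v$, $v\in L$, span a space of dimension at most two.
\item There is a point $w\in L$ such that the numbers $p_v$, $v\in L\setminus\{w\}$, have a common value larger than $p_w$, and the vectors $y_v$, $v\in L\setminus\{w\}$, are all proportional.
\end{enumerate}
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem-scale} with $\lambda=1,2,\ldots$ to get vectors $x_v(\lambda)$ and numbers $q_v(\lambda)$. From $x_vx_v^*\preceq I$ we get $\|x_v(\lambda)\|\le1$. Hence, along a subsequence, every $x_v(\lambda)$ converges to some $y_v$. All limits below are taken along this subsequence. We have $\sum_vy_vy_v^*=I$ and $q_v(\lambda)\to p_v$.

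Fix a line $L$. For each $\lambda$ the vectors $x_v(\lambda)$, $v\in L$, span a space of dimension two, so their limits span a space of dimension at most two. If $p_v$ is constant on $L$, then $L$ is of the first type.

Otherwise choose $u,w\in L$ with $p_u$ largest and $p_w$ smallest, so that $p_u>p_w\ge0$. Let $v$ be any other point of $L$. The vectors $v$ and $w$ are not proportional, so $u=\alpha v+\beta w$ for some scalars $\alpha,\beta$ that do not depend on $\lambda$. Applying $T$ and rescaling gives
\begin{equation}\label{eq-relation}
x_u(\lambda)=\alpha\exp\big(\lambda(q_v(\lambda)-q_u(\lambda))\big)\,x_v(\lambda)+\beta\exp\big(\lambda(q_w(\lambda)-q_u(\lambda))\big)\,x_w(\lambda).
\end{equation}
The second term tends to zero, because $q_w(\lambda)-q_u(\lambda)$ tends to a negative number and $x_w(\lambda)$ is bounded. If we had $p_v<p_u$, the first term would tend to zero for the same reason. This would give $y_u=0$, contradicting $p_u>0$. Hence $p_v=p_u$.

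Equation (\ref{eq-relation}) now shows that $x_u(\lambda)-c(\lambda)x_v(\lambda)\to0$ for some scalars $c(\lambda)$. These scalars are bounded since $y_v\ne0$, and so $y_u$ is a multiple of $y_v$. As $y_u\neq0$ and $v$ was arbitrary, $L$ is of the second type.
\end{proof}

Fix vectors $y_v$ and numbers $p_v$ as in Lemma~\ref{lem-limit}. For a line $L$ of $V$ put
$$E(L)=\sum_{u,v\in L,\ u\ne v}|\ip{y_u}{y_v}|^2.$$

\begin{lem}\label{lem-line}
Every line $L$ of $V$ satisfies
$$E(L)\ge\frac{|L|(|L|-2)}2\cdot\max_{v\in L}p_v^2.$$
\end{lem}
\begin{proof}
Let $\ell=|L|\ge2$ and $p=\max_{v\in L}p_v$. If $L$ is of the first type, Lemma~\ref{lem-frame} with $k=2$ gives $E(L)+\ell p^2\ge(\ell p)^2/2$, which is the claim. If $L$ is of the second type, each of the $(\ell-1)(\ell-2)$ ordered pairs in $L\setminus\{w\}$ contributes exactly $p^2$ to $E(L)$. This is enough, since $\ell-1\ge\ell/2$.
\end{proof}

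\subsection{Proof of Theorem~\ref{thm-deficit}}

Pass to vectors as in Section~\ref{sec-prelim} and identify their span with $\C^r$, where $r=\adim(V)+1$. Apply the two identities of Lemma~\ref{lem-frame} to $\sum_vy_vy_v^*=I$. Each pair of distinct points belongs to exactly one line of $V$, so we get
\begin{equation}\label{eq-traces}
r=\sum_{v\in V}p_v\qquad\text{and}\qquad r=\sum_{v\in V}p_v^2+\sum_LE(L).
\end{equation}
By Lemma~\ref{lem-line}, $E(L)\ge\frac{|L|-2}2\sum_{v\in L}p_v^2$. Summing over the lines and collecting the terms of each point gives
$$r\ge\sum_{v\in V}p_v^2\cdot\frac{\dfc(v)+2}2.$$
Therefore, by Cauchy-Schwarz,
$$r^2=\Big(\sum_{v\in V}p_v\Big)^2\le\Big(\sum_{v\in V}p_v^2\cdot\frac{\dfc(v)+2}2\Big)\Big(\sum_{v\in V}\frac2{\dfc(v)+2}\Big)\le r\sum_{v\in V}\frac2{\dfc(v)+2}.$$
Dividing by $r$ finishes the proof. \qed

\subsection{Proof of Theorem~\ref{thm-main}}

Let $v\in V_i$, and let $L$ be a line of $V$ through $v$ that contains a partner of $v$. Then $L$ also contains a point of another color. Neither that point nor $v$ itself is a partner of $v$, so $L$ contains at most $|L|-2$ partners of $v$. Summing over the lines through $v$, we find that
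\begin{equation}\label{eq-partners}
\dfc(v)\ \ge\ \text{the number of partners of }v.
\end{equation}
In particular $\dfc(v)\ge\delta|V_i|$, and Theorem~\ref{thm-deficit} gives
$$\adim(V)+1\le\sum_{i=1}^n\sum_{v\in V_i}\frac2{\delta|V_i|+2}=\sum_{i=1}^n\frac{2|V_i|}{\delta|V_i|+2}.$$
Each of the $n$ terms of the last sum is less than $2/\delta$. \qed

\subsection{Further consequences}

The first corollary is a complex version of Theorem~\ref{thm-shannon}. Its two-color case is known \cite{PS06}.

\begin{cor}\label{cor-shannon}
If a finite set $V\subset\C^d$ is colored with $n$ colors and has no monochromatic line, then $\adim(V)\le2n-2$.
\end{cor}
\begin{proof}
Each point of $V_i$ has $|V_i|-1$ partners. By (\ref{eq-partners}) and Theorem~\ref{thm-deficit}, the integer $\adim(V)+1$ is at most $\sum_i2|V_i|/(|V_i|+1)<2n$.
\end{proof}

The constant in Theorem~\ref{thm-main} improves when all lines are short. For instance, it drops to $4/3$ when no four points are collinear.

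\begin{cor}\label{cor-short}
If a $(\delta,n)$-MR configuration $V$ has at most $\ell$ points on each line, then $\adim(V)+1<(2-2/\ell)\,n/\delta$.
\end{cor}
\begin{proof}
Let $k(v)$ be the number of partners of $v$, let $k_L(v)$ be the number of them on a line $L\ni v$, and put $\gamma=\ell/(2\ell-2)$. A line with $j$ points and more than one color has at least $2(j-1)$ ordered pairs of differently colored points. Hence $\sum_{v\in L}k_L(v)\le(j-1)(j-2)$ for every line $L$ with $j$ points. Since $j/(2j-2)\ge\gamma$, Lemma~\ref{lem-line} gives $E(L)\ge\gamma\sum_{v\in L}k_L(v)p_v^2$. Substituting this in (\ref{eq-traces}) and applying Cauchy-Schwarz as before, we get $r\le\sum_v1/(1+\gamma k(v))<n/(\gamma\delta)$.
\end{proof}

If the third point is allowed to have any color, we obtain the exact constant.

\begin{cor}\label{cor-anycolor}
Let $V\subset\C^d$ be partitioned into $V_1,\ldots,V_n$. Suppose that each $v\in V_i$ is joined to at least $\delta|V_i|$ other points of $V_i$ by lines of $V$ with three or more points. Then $\adim(V)+1<4n/\delta$. The constant $4$ is best possible for every $n$, even over $\R$.
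\end{cor}
\begin{proof}
For $|L|\ge3$ we have $|L|-2\ge(|L|-1)/2$. So $\dfc(v)\ge\delta|V_i|/2$ for $v\in V_i$, and the bound follows from Theorem~\ref{thm-deficit}. For sharpness, let the classes be copies of $\{e_a-e_b:1\le a<b\le m\}$ placed in independent subspaces, where the $e_a$ are the standard basis vectors. Each class has $\binom m2$ points and rank $m-1$, and each point is joined to $2(m-2)$ others by three-point lines. We may therefore take $\delta=2(m-2)/\binom m2$. The total rank is then $\frac{4(m-2)}m\cdot\frac n\delta$, and we let $m\to\infty$.
\end{proof}

\section{Lower bounds}\label{sec-lower}

In this section configurations are given by vectors, and proportional vectors are regarded as the same point. We begin with two ways of building larger configurations from smaller ones.

\begin{lem}\label{lem-glue}
Let $R\cup B$ be a configuration of rank $r$ over $\F$, colored red and blue. Suppose that each red point has at least $\alpha|R|$ partners and each blue point has at least $\beta|B|$ partners. If $n_1,n_2,t_1,t_2$ are positive integers with $n_1t_1=n_2t_2$, $\delta t_1\le\alpha$ and $\delta t_2\le\beta$, then
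$$D_\F(\delta,n_1+n_2)\ge rn_1t_1.$$
\end{lem}
\begin{proof}
Place $n_1t_1$ copies of the configuration in independent subspaces. Group the copies of $R$ into $n_1$ color classes with $t_1$ copies each. Group the copies of $B$ into $n_2$ further classes with $t_2$ copies each. Partners within a copy remain partners. A point from a copy of $R$ has at least $\alpha|R|\ge\delta t_1|R|$ partners and lies in a class of size $t_1|R|$. The same argument applies to the copies of $B$.
\end{proof}

\begin{lem}\label{lem-add}
If a $(\delta,n)$-MR configuration over $\F$ exists, then
$$D_\F(\delta,n+1)\ge D_\F(\delta,n)+\lceil1/\delta\rceil-1.$$
\end{lem}
\begin{proof}
Let $w$ be a point of a $(\delta,n)$-MR configuration of largest rank, and let $t=\lceil1/\delta\rceil-1\ge1$. Enlarge the space by new independent vectors $f_1,\ldots,f_t$, and add the color class $\{f_j+kw:1\le j\le t,\ 1\le k\le s\}$. The rank grows by $t$ and the old points keep their partners. Any two new points with the same $j$ are collinear with $w$, so each new point has at least $s-1$ partners. Since $\delta t<1$, this is at least $\delta ts$ when $s$ is large.
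\end{proof}

Next come the two configurations that beat the bound $n/\delta$. In both of them, most points lie on a few long lines that are almost monochromatic. The difficulty is to put a point of the other color on these lines in such a way that this point has many partners too.

\begin{lem}\label{lem-real}
For every $m\ge1$ there is a real configuration of rank $3$, with $4m+1$ red points and $2m+3$ blue points, in which each red point has at least $3m$ partners and each blue point has at least $2m$ partners.
\end{lem}
\begin{proof}
Take $z=(0,0,1)$ together with
$$a_j=(1,0,j),\qquad b_j=(0,1,j),\qquad c_j=(1,1,j),\qquad -m\le j\le m.$$
Each of the three families lies on a line through $z$, and $a_j+b_k=c_{j+k}$. Color $a_0$, $b_0$ and all the $c_j$ blue. Color the remaining points red.

The line through $z$ and the $a_j$ contains the blue point $a_0$, so its $2m+1$ red points are partners of one another. The same holds for the line through $z$ and the $b_j$. In particular $z$ has $4m$ partners. A red point $a_j$ has $2m$ partners on its own line. It is also a partner of each $b_k$ with $k\ne0$ and $|j+k|\le m$, and there are $2m-|j|\ge m$ of these. The red points $b_j$ behave symmetrically.

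The points $c_j$ are collinear with the red point $z$, so each has at least $2m$ partners. For $k\neq0$, the line through $a_0$ and $c_k$ contains the red point $b_k$, so $a_0$ has at least $2m$ partners. By symmetry, so does $b_0$.
\end{proof}

The second configuration is a coloring of the Dowling geometry \cite{Dow73} of rank four.

\begin{lem}\label{lem-complex}
For every $s\ge2$ there is a complex configuration of rank $4$, with $3s+2$ red points and $3s+2$ blue points, in which each point has at least $2s-2$ partners.
\end{lem}
\begin{proof}
Let $e_1,\ldots,e_4$ be the standard basis of $\C^4$. For $i\ne j$ let $S_{ij}=\{e_i-\omega e_j:\omega^s=1\}$. This is a set of $s$ points on the line through $e_i$ and $e_j$, and $S_{ij}=S_{ji}$ as sets of points. For distinct $i,j,k$, the line through a point of $S_{ij}$ and a point of $S_{jk}$ meets $S_{ik}$, because
$$(e_i-\omega e_j)+\omega(e_j-\omega'e_k)=e_i-\omega\omega'e_k.$$
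Let $a=e_1-e_4\in S_{14}$ and $b=e_2-e_3\in S_{23}$, and set
\begin{align*}
R&=S_{12}\cup(S_{23}\setminus\{b\})\cup S_{34}\cup\{a,e_2,e_3\},\\
B&=S_{13}\cup(S_{14}\setminus\{a\})\cup S_{24}\cup\{b,e_1,e_4\}.
\end{align*}
The coordinate permutation $1\mapsto3\mapsto4\mapsto2\mapsto1$ exchanges $R$ and $B$. The permutation that swaps $1$ with $4$ and $2$ with $3$ preserves both colors. It is therefore enough to check the red points in the table below. Each row lists two disjoint sets of partners, and says where the blue third point is found.
\begin{center}
\begin{tabular}{l|ll|ll}
red point & partners & blue point & partners & blue point\\ \hline
$v\in S_{12}$ & $S_{12}\setminus\{v\}$ & $e_1$ & $S_{23}\setminus\{b\}$ & in $S_{13}$\\
$v\in S_{23}\setminus\{b\}$ & $S_{12}$ & in $S_{13}$ & $S_{34}$ & in $S_{24}$\\
$a$ & $S_{12}$ & in $S_{24}$ & $S_{34}$ & in $S_{13}$\\
$e_2$ & $S_{12}$ & $e_1$ & $S_{23}\setminus\{b\}$ & $b$
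\end{tabular}
\end{center}
Every row accounts for at least $2s-2$ partners.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-lower}}

For $c>0$ write $t(c)=\lceil c/\delta\rceil-1$, so that $\delta\,t(c)<c$ and $t(c)\ge c/\delta-1$. Because the first inequality is strict, the hypotheses of Lemma~\ref{lem-glue} hold in each application below once $s$ or $m$ is large enough. When $t(c)=0$, the bound for which we invoke that lemma is trivial.

For part 1, take a line with $s$ red and $s$ blue points. Here $r=2$ and $\alpha=\beta=1-1/s$. Lemma~\ref{lem-glue} with $n_1=n_2=1$ and $t_1=t_2=t(1)$ gives $D_\R(\delta,2)\ge2t(1)$. Lemma~\ref{lem-add} then gives $D_\R(\delta,n)\ge n\,t(1)$. Finally, $t(1)\ge\max(1,1/\delta-1)\ge1/(2\delta)$.

For parts 2 and 3 we use Lemma~\ref{lem-real}, where $r=3$, and $\alpha\to3/4$ and $\beta\to1$ as $m\to\infty$. Taking $n_1=n_2=1$ and $t_1=t_2=t(3/4)$ gives
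$$D_\R(\delta,2)\ge3t(3/4)\ge\frac9{4\delta}-3.$$
Part 2 follows after $n-2$ applications of Lemma~\ref{lem-add}. If $n=7h$, take instead $n_1=4h$, $n_2=3h$, $t_1=3t(1/4)$ and $t_2=4t(1/4)$. This gives
$$D_\R(\delta,n)\ge36h\cdot t(1/4)\ge\frac{9n}{7\delta}-\frac{36n}7,$$
which implies part 3.

For part 4 we use Lemma~\ref{lem-complex}, where $r=4$ and $\alpha=\beta\to2/3$ as $s\to\infty$. With $n_1=n_2=n/2$ and $t_1=t_2=t(2/3)$ we get
$$D_\C(\delta,n)\ge2n\cdot t(2/3)\ge\frac{4n}{3\delta}-2n.$$
This completes the proof. \qed

\medskip

Closing the gap between the constants is related to the question of whether the Motzkin-Rabin theorem holds in the complex plane, which is listed as open in \cite{PS03}. A counterexample with at least ten points of each color would be a $(9/10,2)$-MR configuration of rank $3$, and it would raise the complex lower bound from $4/3$ to $27/20$. So a proof that $4/3$ is the true constant over $\C$ would exclude all such counterexamples.

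\begin{thebibliography}{BDWY13}

\bibitem[Bar98]{Bar98}
F.~Barthe.
\newblock On a reverse form of the Brascamp-Lieb inequality.
\newblock {\em Inventiones Mathematicae}, 134(2):335--361, 1998.

\bibitem[BDWY13]{BDWY13}
B.~Barak, Z.~Dvir, A.~Wigderson, and A.~Yehudayoff.
\newblock Fractional Sylvester-Gallai theorems.
\newblock {\em Proceedings of the National Academy of Sciences}, 110(48):19213--19219, 2013. See also arXiv:1009.4375.

\bibitem[BM90]{BM90}
P.~Borwein and W.~O.~J. Moser.
\newblock A survey of Sylvester's problem and its generalizations.
\newblock {\em Aequationes Mathematicae}, 40(1):111--135, 1990.

\bibitem[Cha70]{Cha70}
G.~D. Chakerian.
\newblock Sylvester's problem on collinear points and a relative.
\newblock {\em American Mathematical Monthly}, 77:164--167, 1970.

\bibitem[dBP26]{dBP26}
M.~de~Borbon and D.~Panov.
\newblock The Hirzebruch quadratic form of a hyperplane arrangement and flat logarithmic connections.
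\newblock arXiv:2601.15430, 2026.

\bibitem[Dow73]{Dow73}
T.~A. Dowling.
\newblock A class of geometric lattices based on finite groups.
\newblock {\em Journal of Combinatorial Theory, Series B}, 14:61--86, 1973.

\bibitem[DSW14]{DSW14}
Z.~Dvir, S.~Saraf, and A.~Wigderson.
\newblock Improved rank bounds for design matrices and a new proof of Kelly's theorem.
\newblock {\em Forum of Mathematics, Sigma}, 2, 2014. arXiv:1211.0330.

\bibitem[DTL15]{DTL15}
Z.~Dvir and C.~Tessier-Lavigne.
\newblock A quantitative variant of the multi-colored Motzkin-Rabin theorem.
\newblock {\em Discrete \& Computational Geometry}, 53, 2015. arXiv:1406.1530.

\bibitem[For02]{For02}
J.~Forster.
\newblock A linear lower bound on the unbounded error probabilistic communication complexity.
\newblock {\em Journal of Computer and System Sciences}, 65(4):612--625, 2002.

\bibitem[KL26]{KL26}
M.~E. Kroeker and B.~Lund.
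\newblock Ordinary lines, point degrees, and matroid density.
\newblock arXiv:2610.21415, 2026.

\bibitem[PS03]{PS03}
L.~M. Pretorius and K.~J. Swanepoel.
\newblock Blocking sets in small finite linear spaces.
\newblock arXiv:math/0308288, 2003.

\bibitem[PS06]{PS06}
L.~M. Pretorius and K.~J. Swanepoel.
\newblock The Sylvester-Gallai theorem, colourings and algebra.
\newblock arXiv:math/0606131, 2006.

\bibitem[Sha74]{Sha74}
R.~W. Shannon.
\newblock Ph.D. thesis, University of Washington, 1974.

\end{thebibliography}

\end{document}
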